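\documentclass[reqno,a4paper]{amsart}
\usepackage{mathtools,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand*{\EE}{\mathbb{E}}
\newcommand*{\PP}{\mathbb{P}}
\newcommand*{\QQ}{\mathbb{Q}}
\newcommand*{\RR}{\mathbb{R}}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\vphi}{\varphi}
\newcommand*{\T}{\overline{\mathcal{T}}}
\newcommand*{\TT}{\overline{\mathbf{T}}_2}
\newcommand*{\mm}{\mathfrak{m}}
\newcommand*{\cP}{\mathcal{P}}
\newcommand*{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A switching criterion for convex concentration]{Convex Log--Sobolev and Weak Transport Inequalities
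for Dependent Random Variables.\\ A switching criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a criterion for the convex log-Sobolev inequality and for both weak transport-entropy inequalities on $\RR^n$ which assumes neither independence nor weak dependence. It asks that the random vector can be exchanged with an independent copy in small pieces. For bounded pieces the transport constant is optimal.

As a consequence, the set of vertices covered by a random matching satisfies Talagrand's convex distance inequality with constant $8$, for every graph and all edge weights. So do all windable distributions. For the set of edges of the matching we obtain a constant linear in the maximal weighted degree. We also extend the modified log-Sobolev inequalities of Adamczak and Strzelecki to independent weights placed on such random sets.
\end{abstract}

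\maketitle

\section{Introduction and main results}

\subsection{Background}
Talagrand's convex distance inequality \cite{Tal} states that a random vector $X$ with independent coordinates in $[0,1]$ satisfies
\begin{equation}\label{eq:tal}
\PP(X\in A)\,\EE\exp\big(\dist(X,\conv A)^2/K\big)\le 1
\end{equation}
for all Borel sets $A$, with $K=4$. Two entropy inequalities lie behind this phenomenon: Ledoux's log-Sobolev inequality for convex functions \cite{Led} and Marton's transport inequality \cite{Mar}. For independent coordinates both are now well understood. Adamczak and Strzelecki \cite{AS} found tail conditions which yield modified log-Sobolev inequalities for convex functions, and measures on the line satisfying inequalities of this type were then characterized in \cite{GRSST,SS}.

These results reach $\RR^n$ by tensorization, and much less is known when it is unavailable. General theorems, such as those of \cite{Mar,Sam,Pau}, assume a mixing or a Dobrushin condition, and their constants blow up as the interaction grows. Strongly dependent models have been treated case by case, for instance uniform permutations \cite{Tal} and independent Bernoulli variables conditioned on their sum \cite{AP}.

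In this article we replace tensorization by a comparison of $X$ with an independent copy. The resulting criterion does not involve the strength of the interaction, and it can often be checked by a short combinatorial argument.

\subsection{Main results}

\begin{definition}\label{def:switch}
Let $\mu$ be a probability measure on $\RR^n$ with bounded support. A \emph{switching} of $\mu$ is a finite sequence $\omega=(M,v_1,\ldots,v_N)$ of random vectors in $\RR^n$ with the following property. If $\eps$ is uniform on $\{-1,1\}^N$ and independent of $\omega$, then
\[
X=M+\sum_{j}\eps_jv_j\qquad\text{and}\qquad X'=M-\sum_{j}\eps_jv_j
\]
are independent, each with law $\mu$. We put $\Gamma=\sum_j v_jv_j^{T}$.
\end{definition}

Every such $\mu$ has a switching with $N=1$. The aim is to find one for which the random matrix $\Gamma$ is small.

We write $|\cdot|$ for the Euclidean norm, $H(\nu|\mu)$ for the relative entropy, and $\Ent Y=\EE Y\log Y-\EE Y\log\EE Y$. The weak transport cost of \cite{GRST} is
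\[
\T(\nu_1\to\nu_2)=\inf\EE\big|Y_1-\EE(Y_2|Y_1)\big|^2,
\]
the infimum being over all couplings $(Y_1,Y_2)$ of $\nu_1$ and $\nu_2$. We say that $\mu$ (or a random vector with law $\mu$) satisfies $\TT(C)$ if for all probability measures $\nu$,
\[
\T(\nu\to\mu)\le CH(\nu|\mu)\qquad\text{and}\qquad \T(\mu\to\nu)\le CH(\nu|\mu).
\]
The first inequality controls upper tails of convex functions, and the second controls lower tails.

\begin{theorem}\label{thm:main}
Consider any switching of $\mu$.
\begin{enumerate}
\item[(i)] For every smooth convex $\vphi\colon\RR^n\to\RR$,
\[
\Ent e^{\vphi(X)}\le 4\,\EE\ip{\Gamma\nabla\vphi(X)}{\nabla\vphi(X)}e^{\vphi(X)}.
\]
\item[(ii)] If $\Gamma\le\sigma^2I$ almost surely, then $\mu$ satisfies $\TT(8\sigma^2)$. The constant $8$ is optimal.
\item[(iii)] Suppose only that for all $\theta\in\RR^n$,
\begin{equation}\label{eq:cosh}
\EE\Big(\prod_j\cosh\ip{\theta}{v_j}\,\Big|\,X\Big)\le e^{\sigma^2|\theta|^2/2}\quad\text{a.s.}
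\end{equation}
Then $\EE(\Gamma|X)\le\sigma^2I$ and $\mu$ satisfies $\TT(94\sigma^2)$.
\end{enumerate}
\end{theorem}

Standard arguments turn this into concentration estimates.

\begin{corollary}\label{cor:conc}
Let $C=8\sigma^2$ in case {\rm(ii)} and $C=94\sigma^2$ in case {\rm(iii)}. Then \eqref{eq:tal} holds with $K=2C$. Every convex $\vphi\colon\RR^n\to\RR$ satisfies
\[
\EE\exp\Big(\inf_y\Big\{\vphi(y)+\frac{|X-y|^2}{2C}\Big\}\Big)\,\EE e^{-\vphi(X)}\le1 ,
\]
and if $\vphi$ is also $L$-Lipschitz, then $\PP(|\vphi(X)-\EE\vphi(X)|\ge t)\le2e^{-t^2/(CL^2)}$ for $t\geq 0$.
\end{corollary}

On the discrete cube, switchings arise from exchanges of blocks of coordinates.

\begin{definition}\label{def:blocks}
Let $X,X'$ be independent with law $\mu$ on $\{0,1\}^n$. An \emph{exchange partition} is a random partition $\cP$ of $\{i:X_i\ne X_i'\}$ such that the probability $\PP(X=x,X'=x',\cP=P)$ does not change when $x$ and $x'$ are exchanged on any one block of $P$. We call $\mu$ \emph{$k$-switchable} if it has an exchange partition whose blocks have at most $k$ elements.
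\end{definition}

\begin{theorem}\label{thm:blocks}
A $k$-switchable measure satisfies $\TT(2k)$, the inequality \eqref{eq:tal} with $K=4k$, and
$\Ent e^{\vphi(X)}\le k\,\EE|\nabla\vphi(X)|^2e^{\vphi(X)}$ for smooth convex $\vphi$. The constant $2k$ is optimal for each $k$.
\end{theorem}

Product measures are $1$-switchable, and for them we recover the constants of Marton and Talagrand. Every distribution proportional to a \emph{windable} function in the sense of McQuillan \cite{McQ} is $2$-switchable by definition. See \cite{McQ,HLZ} for many examples.

Our main application is to the monomer-dimer model \cite{HL}. Let $G=(V,E)$ be a finite graph with weights $\lambda_e\ge0$. Let $\mm$ be a random matching of $G$, chosen with probability proportional to $\prod_{e\in\mm}\lambda_e$.

\begin{theorem}\label{thm:match}
\leavevmode
\begin{enumerate}
\item[(i)] The indicator vector in $\{0,1\}^V$ of the set of vertices covered by $\mm$ satisfies $\TT(4)$, and \eqref{eq:tal} with $K=8$. This remains true if $\mm$ is conditioned to cover a prescribed set of vertices.
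\item[(ii)] Let $D=\max_{u\in V}\sum_{e\ni u}\lambda_e$. The indicator vector of $\mm$ in $\{0,1\}^E$ has a switching which satisfies \eqref{eq:cosh} with $\sigma^2=11(1+D)$. In particular it satisfies $\TT(1034(1+D))$.
\end{enumerate}
\end{theorem}

Part (i) has no hypothesis on the graph or the weights. In (ii) some dependence on $D$ is necessary: on a long even cycle with equal weights tending to infinity, $\mm$ becomes uniform on two disjoint perfect matchings. Kahn and Kayll \cite{KK} proved that $D$ is bounded in terms of $\delta$ alone if the edge marginals of $\mm$ lie in $(1-\delta)$ times the matching polytope. Thus the maximum entropy distribution with such marginals satisfies Talagrand's inequality with a constant depending only on $\delta$.

\begin{corollary}\label{cor:examples}
The indicator vector of a random set $S$ satisfies $\TT(4)$, and \eqref{eq:tal} with $K=8$, in each of the following cases.
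\begin{enumerate}
\item[(a)] Balls are thrown independently into finitely many bins, each ball with its own distribution, and $S$ is the set of occupied bins conditioned on the absence of collisions.
\item[(b)] $\PP(S=B)$ is proportional to the maximal minor with columns $B$ of a real $r\times n$ matrix of rank $r$ whose maximal minors are all nonnegative.
\item[(c)] $\PP(S=B)$ is proportional to $\big\langle\prod_{u\in B}s_u\big\rangle\prod_{u\in B}w_u$. Here $w_u\ge0$, and $\langle\cdot\rangle$ is the expectation in a ferromagnetic Ising model with spins $s_u$ and no external field, on any finite graph and at any temperature.
\end{enumerate}
\end{corollary}

Finally we return to the unbounded variables of \cite{AS}. For $\beta\in[0,1]$ let $H_\beta(t)=\max\{t^2,|t|^{(\beta+1)/\beta}\}$, where $H_0(t)=t^2$ for $|t|\le 1$ and $H_0(t)=\infty$ otherwise. By \cite[Proposition~1.2]{AS}, the tail condition considered there is equivalent to
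\begin{equation}\label{eq:tail}
\PP(\pm\xi\ge x+h/x^\beta)\le\alpha\,\PP(\pm\xi\ge x)\qquad\text{for all }x>m,
\end{equation}
for both choices of the sign, with some $m,h>0$ and $\alpha<1$.

\begin{theorem}\label{thm:marks}
Let $X$ take values in $\{0,1\}^n$ and satisfy $\TT(C)$. Let $\xi_1,\ldots,\xi_n$ satisfy \eqref{eq:tail} and be independent of each other and of $X$. Put $Z=(X_i\xi_i)_{i\le n}$. There is a constant $B=B(C,\beta,m,h,\alpha)$ such that
\begin{equation}\label{eq:mlsi}
\Ent e^{\vphi(Z)}\le\EE\sum_{i}H_\beta\big(B\,\partial_i\vphi(Z)\big)e^{\vphi(Z)}
\end{equation}
for all smooth convex Lipschitz $\vphi$ with $\EE|\vphi(Z)|e^{\vphi(Z)}<\infty$. Moreover, if $\vphi$ is convex with Lipschitz constants $L_2$ and $L_{1+\beta}$ in the norms of $\ell_2^n$ and $\ell_{1+\beta}^n$, then
\begin{equation}\label{eq:twolevel}
\PP\big(|\vphi(Z)-\EE\vphi(Z)|\ge t\big)\le2\exp\Big(-\frac1B\min\Big\{\frac{t^2}{L_2^2},\frac{t^{1+\beta}}{L_{1+\beta}^{1+\beta}}\Big\}\Big),\qquad t\ge 0.
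\end{equation}
\end{theorem}

The setting of \cite{AS} is $X=(1,\ldots,1)$. Theorem~\ref{thm:marks} applies, for instance, to independent weights on the edges or the vertices of a random matching.

\subsection{Relation to other results, and further questions}
The fact that conditioning on a symmetric function of two independent copies halves the entropy (Lemma~\ref{lem:half}) is the idea behind the data processing inequality of Kamath and Nair \cite{KN}. Its analogue for variances is due to Dembo, Kagan and Shepp \cite{DKS}. Lemma~\ref{lem:cube} is Marton's coupling \cite{Mar}, specialized to the uniform measure. Exchanging two matchings along alternating paths is classical \cite{HL,JS}, and windability was introduced to extend it to other counting problems. The exploration in Section~\ref{sec:edges} is in the spirit of disagreement percolation \cite{vdB}. What we add is the passage from such exchanges to entropy and transport inequalities.

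For the covered vertices of a random matching, spectral independence and polynomial mixing bounds were obtained in \cite{AASV}. For the edges, the Dobrushin condition required in \cite{Pau} holds when $D$ is small. The entropy factorization of \cite{CLV} yields a convex log-Sobolev inequality on graphs of bounded degree, with a constant depending on the degree and the weight. Theorem~\ref{thm:match} requires neither small weights nor bounded degrees.

The measures in Corollary~\ref{cor:examples}(a) are strongly Rayleigh \cite{COSW}. When all balls have the same distribution, they are the conditioned Bernoulli measures for which \eqref{eq:tal} was proved, with a larger constant, in \cite{AP}. Strongly Rayleigh measures concentrate Hamming-Lipschitz functions \cite{PP}, and it is natural to ask whether all of them satisfy \eqref{eq:tal} with an absolute constant. We do not settle this question. Section~\ref{sec:remarks} shows that they need not be $2$-switchable. We also do not know the optimal dependence on $D$ in Theorem~\ref{thm:match}(ii).

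\subsection{Organization of the paper}
Section~\ref{sec:proofs} contains the proofs of the general criterion and of Theorem~\ref{thm:blocks}. Matchings and related models are treated in Section~\ref{sec:match}, and unbounded weights in Section~\ref{sec:marks}. Section~\ref{sec:remarks} contains two remarks on the scope of the method.

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Technical lemmas}
Fix a switching of $\mu$. Let $\PP$ be the law of $(\omega,\eps)$ and let $\kappa$ be the uniform measure on $\{-1,1\}^N$. We regard $X$ and $X'$ as functions of $(\omega,\eps)$.

Given $\nu=g\mu$ with $H(\nu|\mu)<\infty$, define $\QQ$ by $d\QQ=g(X)\,d\PP$, so that $X$ has law $\nu$ under $\QQ$. Let $\QQ_\omega$ and $\PP_\omega$ denote the laws of $\omega$, and put $\widetilde\QQ=\QQ_\omega\otimes\kappa$. In other words, we keep $\omega$ and draw fresh signs. Let $\tilde\nu$ be the law of $X$ under $\widetilde\QQ$, and set
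\[
a=\int H\big(\QQ(\eps\in\cdot\,|\omega)\,\big|\,\kappa\big)\,d\QQ_\omega,\qquad b=H(\QQ_\omega|\PP_\omega)=H(\widetilde\QQ|\PP).
\]

\begin{lemma}\label{lem:half}
We have $a+b=H(\nu|\mu)$ and $H(\tilde\nu|\mu)\le b/2$.
\end{lemma}

\begin{proof}
The first identity is the chain rule for $H(\QQ|\PP)=H(\nu|\mu)$. Let $\pi$ be the law of $(X,X')$ under $\widetilde\QQ$. The map $\eps\mapsto-\eps$ preserves $\widetilde\QQ$ and exchanges $X$ with $X'$, so both marginals of $\pi$ equal $\tilde\nu$. Under $\PP$ the pair has law $\mu\otimes\mu$. By the data processing inequality,
\[
b\ge H(\pi|\mu\otimes\mu)=H(\pi|\tilde\nu\otimes\tilde\nu)+2H(\tilde\nu|\mu)\ge2H(\tilde\nu|\mu).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:cube}
For every probability measure $\rho$ on $\{-1,1\}^N$ there is a coupling $(\eps,\eta)$ of $\rho$ and $\kappa$ such that $p_j=\PP(\eps_j\ne\eta_j|\eps)$ and $q_j=\PP(\eps_j\ne\eta_j|\eta)$ satisfy
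\[
\EE\sum_jp_j^2\le H(\rho|\kappa),\qquad\EE\sum_jq_j^2\le H(\rho|\kappa).
\]
\end{lemma}

\begin{proof}
Let $t_j=\EE(\eps_j|\eps_{<j})$. The chain rule and Pinsker's inequality give $H(\rho|\kappa)\ge\frac12\sum_j\EE t_j^2$. Given $\eps$, obtain $\eta$ by flipping the signs independently, the $j$-th one with probability
\[
p_j=\frac{|t_j|}{1+|t_j|}\,1_{\{\eps_jt_j>0\}}.
\]
Then $\EE p_j^2=\frac12\EE\,t_j^2/(1+|t_j|)\le\frac12\EE t_j^2$, which proves the first bound.

Conditionally on $(\eps_{<j},\eta_{<j})$, the sign $\eps_j$ has mean $t_j$, a flip has probability $|t_j|/2$, and $\eta_j$ is uniform. Hence $\eta$ has law $\kappa$, and $\eta_{>j}$ is independent of $(\eps_{\le j},\eta_{\le j})$. It follows that
\[
\PP(\eps_j\ne\eta_j\,|\,\eps_{<j},\eta)=|t_j|\,1_{\{\eta_jt_j<0\}} .
\]
By Jensen's inequality, $\EE q_j^2\le\frac12\EE t_j^2$.
\end{proof}

Now draw $\omega$ from $\QQ_\omega$ and apply Lemma~\ref{lem:cube} to $\rho=\QQ(\eps\in\cdot\,|\omega)$. The coupling is explicit, so it depends measurably on $\omega$. The pair $(\omega,\eps)$ has law $\QQ$, and $(\omega,\eta)$ has law $\widetilde\QQ$. Thus
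\[
Y=M+\sum_j\eps_jv_j\qquad\text{and}\qquad \widetilde Y=M+\sum_j\eta_jv_j
\]
have laws $\nu$ and $\tilde\nu$. Moreover,
\begin{equation}\label{eq:disp}
\EE(Y-\widetilde Y|\omega,\eps)=2\sum_j\eps_jp_jv_j,\qquad
\EE(\widetilde Y-Y|\omega,\eta)=2\sum_j\eta_jq_jv_j,
\end{equation}
where $p_j,q_j\in[0,1]$, $\EE\sum_jp_j^2\le a$ and $\EE\sum_jq_j^2\le a$. In particular, for every bounded Borel map $\theta$ with values in $\RR^n$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:pair}
\EE\ip{\theta(Y)}{Y-\widetilde Y}\le2\sqrt a\,\Big(\int\ip{\Gamma\theta(X)}{\theta(X)}\,g(X)\,d\PP\Big)^{1/2}.
\end{equation}

\begin{lemma}\label{lem:step}
\leavevmode
\begin{enumerate}
\item[(a)] If $\EE(\Gamma|X)\le\sigma^2I$ under $\PP$, then $\T(\nu\to\tilde\nu)\le4\sigma^2a$.
\item[(b)] If $\Gamma\le\sigma^2I$, then $\T(\tilde\nu\to\nu)\le4\sigma^2a$.
\item[(c)] If \eqref{eq:cosh} holds, then $\T(\tilde\nu\to\nu)\le8\sigma^2H(\nu|\mu)$.
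\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take $\theta(Y)=Y-\EE(\widetilde Y|Y)$ in \eqref{eq:pair}. This gives $\EE|\theta(Y)|^2\le2\sigma\sqrt a\,(\EE|\theta(Y)|^2)^{1/2}$.

For (b), note that $\Gamma\le\sigma^2I$ implies $|\sum_jc_jv_j|^2\le\sigma^2\sum_jc_j^2$ for all real $c_j$. Apply this to the second identity of \eqref{eq:disp}. Since $\widetilde Y$ is a function of $(\omega,\eta)$, Jensen's inequality gives the claim.

For (c) we use the inequality
\[
2q|u|\le q^2+\log\cosh(2u),\qquad q\in[0,1],\ u\in\RR.
\]
Indeed, the maximum of $2q|u|-q^2$ over $q\in[0,1]$ is $u^2$ for $|u|\le1$ and $2|u|-1$ otherwise. In the first case use the concavity of $s\mapsto\log\cosh(2\sqrt s)$ and $\log\cosh2>1$. In the second use $\log\cosh(2u)\ge2|u|-\log2$. Together with \eqref{eq:disp} this yields, for bounded $\theta$,
\[
\EE\ip{\theta(\widetilde Y)}{\widetilde Y-Y}\le a+\int\Psi\,d\widetilde\QQ+2\sigma^2\EE|\theta(\widetilde Y)|^2,
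\]
where $\Psi=\sum_j\log\cosh\ip{2\theta(X)}{v_j}-2\sigma^2|\theta(X)|^2$. By continuity, \eqref{eq:cosh} holds almost surely for all vectors $\theta$ at once, so $\int e^\Psi d\PP\le1$. The variational formula for entropy gives $\int\Psi\,d\widetilde\QQ\le b$. It remains to choose $\theta(\widetilde Y)=(\widetilde Y-\EE(Y|\widetilde Y))/(4\sigma^2)$ and to recall that $a+b=H(\nu|\mu)$.
\end{proof}

We also need to concatenate couplings. Two couplings with a common marginal can be glued into a Markov chain $(Y_1,Y_2,Y_3)$, and then
\begin{equation}\label{eq:glue}
Y_1-\EE(Y_3|Y_1)=\big(Y_1-\EE(Y_2|Y_1)\big)+\EE\big(Y_2-\EE(Y_3|Y_2)\,\big|\,Y_1\big).
\end{equation}
By the inequalities of Minkowski and Jensen,
\begin{equation}\label{eq:triangle}
\T(\nu_1\to\nu_3)^{1/2}\le\T(\nu_1\to\nu_2)^{1/2}+\T(\nu_2\to\nu_3)^{1/2}.
\end{equation}

\subsection{Proofs of Theorems~\ref{thm:main} and \ref{thm:blocks} and of Corollary~\ref{cor:conc}}

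\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) We may assume that $\EE e^{\vphi(X)}=1$. Take $g=e^\vphi$ and put $J=\EE\ip{\Gamma\nabla\vphi(X)}{\nabla\vphi(X)}e^{\vphi(X)}$. Then $\int\vphi\,d\nu=H(\nu|\mu)=a+b$, whereas $\int\vphi\,d\tilde\nu\le H(\tilde\nu|\mu)\le b/2$ by the variational formula and Lemma~\ref{lem:half}. Convexity and \eqref{eq:pair} give
\[
a+\frac b2\le\EE\big(\vphi(Y)-\vphi(\widetilde Y)\big)\le\EE\ip{\nabla\vphi(Y)}{Y-\widetilde Y}\le2\sqrt{aJ}.
\]
Hence $\Ent e^{\vphi(X)}=a+b\le4\sqrt{aJ}-a\le4J$.

(ii) Let $H(\nu|\mu)<\infty$. Put $\nu_0=\nu$ and $\nu_{l+1}=\tilde\nu_l$. Let $h_l=H(\nu_l|\mu)$, and let $a_l$ be the quantity $a$ associated with $\nu_l$. Lemma~\ref{lem:half} says that $a_l\le h_l-2h_{l+1}$. Therefore $h_l\le2^{-l}h_0$ and $\sum_l2^la_l\le h_0$, so that
\[
\sum_{l\ge0}\sqrt{a_l}\le\Big(\sum_{l\ge0}2^{-l}\Big)^{1/2}\Big(\sum_{l\ge0}2^la_l\Big)^{1/2}\le\sqrt{2h_0}.
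\]
By Pinsker's inequality $\nu_l\to\mu$ in total variation. The support of $\mu$ is bounded, so $\T(\nu_l\to\mu)$ and $\T(\mu\to\nu_l)$ tend to zero. Now \eqref{eq:triangle} and Lemma~\ref{lem:step}(a) give
\[
\T(\nu\to\mu)^{1/2}\le\sum_{l\ge 0}\T(\nu_l\to\nu_{l+1})^{1/2}\le2\sigma\sqrt{2h_0}.
\]
Lemma~\ref{lem:step}(b) gives the same bound for $\T(\mu\to\nu)^{1/2}$. The optimality of the constant is shown in the proof of Theorem~\ref{thm:blocks} below.

(iii) We have $\prod_j\cosh\ip{\theta}{v_j}\ge1+\frac12\ip{\Gamma\theta}{\theta}$. Letting $\theta\to0$ in \eqref{eq:cosh} we get $\EE(\Gamma|X)\le\sigma^2I$. Thus $\T(\nu\to\mu)\le8\sigma^2h_0$ as in (ii). In the other direction, Lemma~\ref{lem:step}(c) gives
\[
\T(\mu\to\nu)^{1/2}\le\sum_{l\ge0}\big(8\sigma^22^{-l}h_0\big)^{1/2}=(2+\sqrt2)\sqrt{8\sigma^2h_0},
\]
and $8(2+\sqrt2)^2<94$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conc}]
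We follow Marton's argument, as in \cite{GRST}. By $\TT(C)$ and \eqref{eq:triangle},
\[
\T(\nu_1\to\nu_2)\le2C\big(H(\nu_1|\mu)+H(\nu_2|\mu)\big).
\]
Let $Q\vphi(x)=\inf_y\{\vphi(y)+|x-y|^2/(2C)\}$. Given a coupling $(Y_1,Y_2)$ of $\nu_1$ and $\nu_2$, choose $y=\EE(Y_2|Y_1)$ and use Jensen's inequality. Optimizing over the coupling, we obtain
\[
\int Q\vphi\,d\nu_1-H(\nu_1|\mu)\le\int\vphi\,d\nu_2+H(\nu_2|\mu).
\]
Optimizing over $\nu_1$ and $\nu_2$ gives the infimum convolution inequality. The same computation with $\nu_2=\mu(\cdot|A)$ gives \eqref{eq:tal}, because $\EE(Y_2|Y_1)$ then lies in the closed convex hull of $A$.

If $\vphi$ is convex and $L$-Lipschitz, then in the same way $\int\vphi\,d\nu_1-\int\vphi\,d\nu_2\le L\,\T(\nu_1\to\nu_2)^{1/2}$. Hence $|\int\vphi\,d\nu-\int\vphi\,d\mu|\le L\sqrt{CH(\nu|\mu)}$. Apply this with $\nu$ equal to $\mu$ conditioned on each of the two tail events.
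\end{proof}

\begin{lemma}\label{lem:partition}
An exchange partition $\cP$ yields a switching whose nonzero vectors $v_j$ are, up to signs, the vectors $\frac12(X-X')1_B$, $B\in\cP$.
\end{lemma}

\begin{proof}
Call two triples $(x,x',P)$ equivalent if they differ by exchanges on blocks of $P$. Fix a representative $(x,x',P)$ of each class, and enumerate its blocks $B_1,\ldots,B_r$. To this class assign $M=(x+x')/2$ and $v_j=\frac12(x-x')1_{B_j}$, with $v_j=0$ for $r<j\le n$. The class consists of the $2^r$ triples $(M+\sum_j\eps_jv_j,\,M-\sum_j\eps_jv_j,\,P)$, and they are equally likely. So the vectors assigned to the class of $(X,X',\cP)$ form a switching.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
The vectors of Lemma~\ref{lem:partition} have disjoint supports and satisfy $|v_j|^2\le k/4$. Thus $\Gamma\le\frac k4I$, and Theorem~\ref{thm:main} and Corollary~\ref{cor:conc} apply with $\sigma^2=k/4$.

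For optimality, let $\mu_p$ be the law of $(\zeta,\ldots,\zeta)\in\{0,1\}^k$, where $\PP(\zeta=1)=p$. It is $k$-switchable, with at most one block. Couple $\zeta$ in any way with a Bernoulli variable $\zeta'$ of mean $p(1-t)$, where $0<t<1$. The variable $\zeta-\EE(\zeta'|\zeta)$ has mean $pt$ and is nonpositive on $\{\zeta=0\}$, so it is at least $t$ on $\{\zeta=1\}$. Therefore
\[
\T(\mu_p\to\mu_{p(1-t)})\ge kpt^2,\qquad H(\mu_{p(1-t)}|\mu_p)=(1+o(1))\frac{pt^2}{2(1-p)}\quad\text{as }t\to0.
\]
Letting $t\to0$ and then $p\to0$ shows that $2k=8\sigma^2$ cannot be decreased.
\end{proof}

\section{Matchings and related models}\label{sec:match}

We will use the fact that a linear map sends a switching of $\mu$ to a switching of the image of $\mu$.

\subsection{Covered vertices}

\begin{proof}[Proof of Theorem~\ref{thm:match}{\rm(i)}]
Let $\mm,\mm'$ be independent copies of the matching. The components of $\mm\triangle\mm'$ are vertex-disjoint alternating paths and cycles. Exchanging $\mm$ and $\mm'$ on one component produces two matchings with the same symmetric difference and the same product of weights. A vertex covered by both matchings stays covered by both, so the exchange also respects the conditioning. Hence the components form an exchange partition for the edge indicator. By Lemma~\ref{lem:partition} we get a switching with vectors
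\begin{equation}\label{eq:edges}
v_\gamma=\pm\tfrac12(1_\mm-1_{\mm'})1_\gamma,\qquad\gamma\text{ a component of }\mm\triangle\mm'.
\end{equation}
The indicator of the covered vertices is the image of $1_\mm$ under the incidence matrix of $G$. This matrix sends $v_\gamma$ to zero if $\gamma$ is a cycle. If $\gamma$ is a path, the image has entries $\pm\frac12$ at the two endpoints and vanishes elsewhere. Different paths have different endpoints. So the image switching satisfies $\Gamma\le\frac12I$, and Theorem~\ref{thm:main}(ii) and Corollary~\ref{cor:conc} apply.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
(a) Join each ball to each bin by an edge whose weight is the probability of that assignment, and condition the matching to cover all the balls. Then $S$ is the set of covered bins. Project the switching just constructed onto these coordinates.

(b) We use Postnikov's parametrization of the totally nonnegative Grassmannian \cite{Pos}, in its dimer form \cite{Lam}. It provides a weighted bipartite graph with $n$ boundary vertices with the following property. Up to a common factor, the minor with columns $B$ is the total weight of the matchings which cover all interior vertices, and for which $B$ consists of the covered black and the uncovered white boundary vertices. So $1_S$ is obtained from the vector of Theorem~\ref{thm:match}(i) by deleting some coordinates and replacing some others, $x_i$, by $1-x_i$. These operations preserve the bound $\Gamma\le\frac12I$.

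(c) Let $J_e\ge0$ be the coupling constants. For a set of edges $F$, let $\partial F$ be the set of its vertices of odd degree. By the high temperature expansion, $S$ has the law of $\partial F$, where $F$ is drawn with probability proportional to $\prod_{e\in F}\tanh J_e\prod_{u\in\partial F}w_u$.

Take independent copies $F,F'$. Independently at each vertex, pair up the incident edges of $F\triangle F'$ uniformly at random, leaving one out if their number is odd. This splits $F\triangle F'$ into closed and open trails, in a way whose law depends only on $F\triangle F'$. Each vertex of $\partial F\triangle\partial F'$ is an endpoint of exactly one open trail, and there are no other endpoints. Exchanging $F$ and $F'$ on a trail exchanges $\partial F$ and $\partial F'$ at its endpoints, and preserves both $F\triangle F'$ and the product of the weights. Thus the trails, together with their endpoints, form an exchange partition for $(1_F,1_{\partial F})$. After projection onto the vertex coordinates we again have $\Gamma\le\frac12I$.
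\end{proof}

\subsection{Edges}\label{sec:edges}
For the edges the components in \eqref{eq:edges} can be long. We show that their sizes have geometric tails even when one of the two matchings is arbitrary. Put $q=1/(1+D)$ and $\delta=q/8$.

\begin{lemma}\label{lem:explore}
Fix a matching $\mm$, and let $\mm'$ be the random matching of Theorem~\ref{thm:match}{\rm(ii)}. Let $K(u)$ be the vertex set of the component of $u$ in the graph $(V,\mm\cup\mm')$. For all $u_1,\ldots,u_r\in V$,
\[
\EE\,1_{\{K(u_1),\ldots,K(u_r)\text{ are distinct}\}}\prod_{i=1}^r\big(e^{\delta|K(u_i)|}-1\big)\le5^r.
\]
\end{lemma}

\begin{proof}
To \emph{query} a vertex is to reveal the edge of $\mm'$ covering it, or that there is none. Queried vertices and their partners in $\mm'$ are called \emph{resolved}. Given the answers to any adaptive sequence of queries, the rest of $\mm'$ follows the monomer-dimer law on the graph $G'$ induced by the unresolved vertices. The partition function $\mathcal Z$ satisfies, for a vertex $u$ of $G'$,
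\[
\mathcal Z(G')=\mathcal Z(G'-u)+\sum_{e=uw\in G'}\lambda_e\mathcal Z(G'-u-w)\le(1+D)\mathcal Z(G'-u).
\]
So a query of an unresolved vertex finds it uncovered with conditional probability at least $q$.

We explore $K(u)$ as follows. Query $u$. If it has a partner $w$ in $\mm'$, and $w$ has an unresolved partner in $\mm$, query the latter and continue in the same way. When this run stops, make a second run from the partner of $u$ in $\mm$, if that partner exists and is unresolved. The vertices resolved in the two runs are exactly those of $K(u)$, and each query resolves at most two vertices.

Each run stops at the latest when it finds an uncovered vertex. Conditionally on the past, its number of queries is therefore dominated by a geometric variable $R\in\{1,2,\ldots\}$ with parameter $q$. Since $(1-q)e^{q/4}\le e^{-3q/4}\le1-q(1-e^{-3/4})$, we have
\[
\EE e^{2\delta R}=\frac{qe^{q/4}}{1-(1-q)e^{q/4}}\le\frac{e^{1/4}}{1-e^{-3/4}}<\sqrt6 .
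\]
Now explore $K(u_1),K(u_2),\ldots$ in turn. If $u_i$ is already resolved when its turn comes, the indicator in the lemma vanishes. Otherwise $K(u_i)$ is disjoint from the earlier components, and the conditional expectation of $e^{\delta|K(u_i)|}-1$ is at most $5$. The lemma follows by successive conditioning.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:match}{\rm(ii)}]
We verify \eqref{eq:cosh} for the switching \eqref{eq:edges}. Fix $\theta\in\RR^E$. For a component $\gamma$ with $|\gamma|$ edges, put $t_\gamma=\sum_{e\in\gamma}\theta_e^2$. Then $|\ip{\theta}{v_\gamma}|\le\frac12\sqrt{t_\gamma|\gamma|}$. If $t_\gamma\le q$, the convexity of the exponential function gives
\[
\cosh\ip{\theta}{v_\gamma}\le e^{t_\gamma|\gamma|/8}\le1+\frac{t_\gamma}{q}\big(e^{\delta|\gamma|}-1\big).
\]
If $t_\gamma>q$, we use $\frac12\sqrt{t_\gamma|\gamma|}\le t_\gamma/(2q)+\delta|\gamma|$ instead. In both cases
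\[
\cosh\ip{\theta}{v_\gamma}\le e^{t_\gamma/(2q)}\Big(1+\sum_{e\in\gamma}\frac{\theta_e^2}{q}\big(e^{\delta|\gamma|}-1\big)\Big).
\]
Multiply over $\gamma$ and expand the product. Its terms are indexed by sets $F$ of edges lying in distinct components. Fix an endpoint $u_e$ of each edge $e$, and note that $|\gamma|\le|K(u_e)|$ for $e\in\gamma$. By Lemma~\ref{lem:explore},
\[
\EE\Big(\prod_\gamma\cosh\ip{\theta}{v_\gamma}\,\Big|\,\mm\Big)\le e^{|\theta|^2/(2q)}\sum_{F\subset E}\ \prod_{e\in F}\frac{5\theta_e^2}{q}\le e^{11|\theta|^2/(2q)}.
\]
This is \eqref{eq:cosh} with $\sigma^2=11(1+D)$, and Theorem~\ref{thm:main}(iii) applies.
\end{proof}

\section{Modified inequalities for unbounded weights}\label{sec:marks}

Let $c$ be the Legendre transform of $H_\beta$. By \cite[Section~2.2]{AS} and the inequalities $H_\beta(t)\ge t^2$, $H_\beta(2t)\ge4H_\beta(t)$, we have
\begin{equation}\label{eq:c}
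\tfrac3{16}\min\{t^2,|t|^{1+\beta}\}\le c(t)\le\tfrac14t^2,\qquad c(s+t)\le2c(s)+2c(t).
\end{equation}
Define $\T_c$ in the same way as $\T$, with $\sum_ic(x_i)$ in place of $|x|^2$.

We use the following known facts. Condition \eqref{eq:tail} implies $\EE\xi_i^2\le B_0$ \cite[Lemma~2.2]{AS}. It also implies the criterion of \cite{GRSST} for the cost $c$ (see \cite[Section~1.3]{AS}). By that criterion and the tensorization of weak transport inequalities \cite{GRST}, the law $\rho$ of $\xi=(\xi_1,\ldots,\xi_n)$ satisfies
\begin{equation}\label{eq:product}
\max\{\T_c(\rho'\to\rho),\T_c(\rho\to\rho')\}\le B_0H(\rho'|\rho)\qquad\text{for all }\rho'.
\end{equation}
Here $B_0$ depends only on $\beta,m,h,\alpha$.

\begin{proof}[Proof of Theorem~\ref{thm:marks}]
Let $\mu$ and $\pi$ be the laws of $X$ and $Z$, and let $\nu=g\pi$ have finite relative entropy. We first show that
\begin{equation}\label{eq:Tc}
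\max\{\T_c(\nu\to\pi),\T_c(\pi\to\nu)\}\le B_1H(\nu|\pi),\qquad B_1=B_0\max\{2,C/2\}.
\end{equation}
Reweight the law of $(X,\xi)$ by $g(Z)$. Under the new measure, let $\mu'$ be the law of $X$ and $\rho_x$ the conditional law of $\xi$ given $X=x$. Then $H(\nu|\pi)=h_1+h_2$, where $h_1=H(\mu'|\mu)$ and $h_2=\int H(\rho_x|\rho)\,d\mu'(x)$. Let $\nu^\circ$ be the law of $Z$ under $\mu'\otimes\rho$.

To pass between $\nu$ and $\nu^\circ$, in either direction, keep $X=x$ and couple $\rho_x$ with $\rho$ by \eqref{eq:product}. The cost is at most $B_0h_2$.

To pass between $\nu^\circ$ and $\pi$, couple $\mu'$ with $\mu$ by $\TT(C)$, in the required direction. Keep $\xi$, taking it independent of this coupling. If $\Delta$ is the conditional mean displacement of $X$, the cost is at most
\[
\sum_i\EE c(\xi_i\Delta_i)\le\tfrac14B_0\EE|\Delta|^2\le\tfrac14B_0Ch_1.
\]
In both steps we have conditioned on $(X,\xi)$ rather than on $Z$. By Jensen's inequality this can only increase the cost. Now \eqref{eq:Tc} follows from \eqref{eq:glue} and \eqref{eq:c}.

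To prove \eqref{eq:mlsi}, assume that $\EE e^{\vphi(Z)}=1$ and take $g=e^\vphi$. Then $\int\vphi\,d\pi\le0$. By convexity, Young's inequality and \eqref{eq:Tc},
\[
H(\nu|\pi)\le\int\vphi\,d\nu-\int\vphi\,d\pi\le\frac1{2B_1}\int\sum_iH_\beta(2B_1\partial_i\vphi)\,d\nu+\frac12H(\nu|\pi).
\]
We may assume that $B_1\ge1$, and \eqref{eq:mlsi} follows.

Finally, split the conditional mean displacement in \eqref{eq:Tc} into its coordinates of modulus at most one and the remaining ones. With $r=\frac{16}3B_1H(\nu|\pi)$, the lower bound in \eqref{eq:c} gives
\[
\Big|\int\vphi\,d\nu-\int\vphi\,d\pi\Big|\le L_2r^{1/2}+L_{1+\beta}r^{1/(1+\beta)}.
\]
Taking for $\nu$ the measure $\pi$ conditioned on each tail event yields \eqref{eq:twolevel}.
\end{proof}

\section{Remarks about non-convex functions and spanning trees}\label{sec:remarks}

A switching also gives an Efron--Stein inequality for arbitrary bounded Borel functions $f$. Let $X^{(j)}$ be obtained from $X$ by flipping $\eps_j$. Given $\omega$, the variable $f(X)-f(X')$ is twice the odd part of $f(X)$ as a function of $\eps$. The Poincar\'e inequality on the discrete cube therefore yields
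\[
\Var f(X)=\tfrac12\EE\big(f(X)-f(X')\big)^2\le2\,\EE\Var(f(X)|\omega)\le\tfrac12\EE\sum_j\big(f(X)-f(X^{(j)})\big)^2 .
\]

Not every strongly Rayleigh measure is $2$-switchable. Consider the uniform spanning tree of the complete graph on $\{1,2,3,4\}$, and the disjoint trees $\{12,23,34\}$ and $\{13,14,24\}$. All spanning trees have three edges, so a block of size at most two must contain one edge of each tree. The only edge which can be exchanged with $12$ so that both sets remain trees is $14$, and the same is true for $34$. Hence no exchange partition with blocks of size at most two exists. This is the familiar failure of base orderability for the graphic matroid of $K_4$.

\begin{thebibliography}{99}

\bibitem{AP} R.~Adamczak and B.~Polaczyk, \emph{Concentration inequalities for some negatively dependent binary random variables}, ALEA Lat. Am. J. Probab. Math. Stat. \textbf{20} (2023).

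\bibitem{AS} R.~Adamczak and M.~Strzelecki, \emph{Modified log-Sobolev inequalities for convex functions on the real line. Sufficient conditions}, Studia Math. \textbf{230} (2015).

\bibitem{AASV} Y.~Alimohammadi, N.~Anari, K.~Shiragur and T.-D.~Vuong, \emph{Fractionally log-concave and sector-stable polynomials: counting planar matchings and more}, Proc. STOC, 2021.

\bibitem{vdB} J.~van den Berg, \emph{On the absence of phase transition in the monomer-dimer model}, Perplexing Problems in Probability, Birkh\"auser, 1999.

\bibitem{CLV} Z.~Chen, K.~Liu and E.~Vigoda, \emph{Optimal mixing of Glauber dynamics: entropy factorization via high-dimensional expansion}, Proc. STOC, 2021.

\bibitem{COSW} Y.-B.~Choe, J.~Oxley, A.~Sokal and D.~Wagner, \emph{Homogeneous multivariate polynomials with the half-plane property}, Adv. in Appl. Math. \textbf{32} (2004).

\bibitem{DKS} A.~Dembo, A.~Kagan and L.~Shepp, \emph{Remarks on the maximum correlation coefficient}, Bernoulli \textbf{7} (2001).

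\bibitem{GRSST} N.~Gozlan, C.~Roberto, P.-M.~Samson, Y.~Shu and P.~Tetali, \emph{Characterization of a class of weak transport-entropy inequalities on the line}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{54} (2018).

\bibitem{GRST} N.~Gozlan, C.~Roberto, P.-M.~Samson and P.~Tetali, \emph{Kantorovich duality for general transport costs and applications}, J. Funct. Anal. \textbf{273} (2017).

\bibitem{HL} O.~Heilmann and E.~Lieb, \emph{Theory of monomer-dimer systems}, Comm. Math. Phys. \textbf{25} (1972).

\bibitem{HLZ} L.~Huang, P.~Lu and C.~Zhang, \emph{Canonical paths for MCMC: from art to science}, Proc. SODA, 2016.

\bibitem{JS} M.~Jerrum and A.~Sinclair, \emph{Approximating the permanent}, SIAM J. Comput. \textbf{18} (1989).

\bibitem{KK} J.~Kahn and P.~M.~Kayll, \emph{On the stochastic independence properties of hard-core distributions}, Combinatorica \textbf{17} (1997).

\bibitem{KN} S.~Kamath and C.~Nair, \emph{The strong data processing constant for sums of i.i.d.\ random variables}, Proc. IEEE ISIT, 2015.

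\bibitem{Lam} T.~Lam, \emph{Totally nonnegative Grassmannian and Grassmann polytopes}, Current Developments in Mathematics 2014, International Press, 2016.

\bibitem{Led} M.~Ledoux, \emph{On Talagrand's deviation inequalities for product measures}, ESAIM Probab. Statist. \textbf{1} (1995/97).

\bibitem{Mar} K.~Marton, \emph{A measure concentration inequality for contracting Markov chains}, Geom. Funct. Anal. \textbf{6} (1996).

\bibitem{McQ} C.~McQuillan, \emph{Approximating Holant problems by winding}, arXiv:1301.2880.

\bibitem{Pau} D.~Paulin, \emph{The convex distance inequality for dependent random variables, with applications to the stochastic travelling salesman and other problems}, Electron. J. Probab. \textbf{19} (2014).

\bibitem{PP} R.~Pemantle and Y.~Peres, \emph{Concentration of Lipschitz functionals of determinantal and other strong Rayleigh measures}, Combin. Probab. Comput. \textbf{23} (2014).

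\bibitem{Pos} A.~Postnikov, \emph{Total positivity, Grassmannians, and networks}, arXiv:math/0609764.

\bibitem{Sam} P.-M.~Samson, \emph{Concentration of measure inequalities for Markov chains and $\Phi$-mixing processes}, Ann. Probab. \textbf{28} (2000).

\bibitem{SS} Y.~Shu and M.~Strzelecki, \emph{A characterization of a class of convex log-Sobolev inequalities on the real line}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{54} (2018).

\bibitem{Tal} M.~Talagrand, \emph{Concentration of measure and isoperimetric inequalities in product spaces}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{81} (1995).

\end{thebibliography}

\end{document}
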